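# A barrier proof of the anisotropic De Giorgi counterexamples in dimensions four and five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Wang, Wei and Wu proved that the anisotropic Allen–Cahn equation can have a stable solution in $\mathbb R^4$, and a monotone solution in $\mathbb R^5$, that are not one-dimensional. We give a short proof of both theorems, including the $C^{2,\alpha}$ convergence of the zero set to the Mooney–Yang leaf. One explicit pair of sub- and supersolutions replaces their Lyapunov–Schmidt reduction. The stable solution is obtained by minimizing between the two barriers. The monotone solution comes from the subsolution alone, by sliding and the intermediate value theorem.

## 1. Introduction

An *anisotropy* is an even, positively one-homogeneous function $F$, smooth and positive away from $0$, such that $H=\frac12F^2$ has positive definite Hessian away from $0$. The last condition is equivalent to positivity of $D^2F(p)$ on $p^\perp$. Put
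$$a=DH,\qquad \Delta_Fu=\operatorname{div}a(Du),\qquad W(u)=\tfrac14(1-u^2)^2 .$$
We study weak solutions of
$$\varepsilon^2\Delta_Fu=W'(u).\tag{1}$$
As in [LWWW], a solution is *stable* if $\{Du=0\}$ has measure zero and
$$\int \varepsilon^2D^2H(Du)D\varphi\cdot D\varphi+W''(u)\varphi^2\ \ge 0\qquad\text{for all }\varphi\in C_c^1 .\tag{2}$$

Write $X=(x,y)\in\mathbb R^2\times\mathbb R^2$ and $S(x,y)=(y,x)$. *Invariant* means invariant under $O(2)\times O(2)$. The anisotropy and the hypersurface in the theorems are the following.

**The Mooney–Yang leaf** ([MY1, Theorem 1.1, Lemma 2.1 and §2.4] with $k=l=1$; see also [MY2]). *There is an invariant anisotropy $F$ on $\mathbb R^4$, analytic away from $0$, with $F\circ S=F$ and the following property. Write $F(x,y)=|y|\phi(|x|/|y|)$ for $|x|\le|y|$, where $\phi$ is smooth and even and $\phi,\phi''>0$. Then the equation*
$$\phi''(\sigma')\,\sigma''=\frac{\phi(\sigma')-\sigma'\phi'(\sigma')}{\sigma}-\frac{\phi'(\sigma')}{r}\tag{3}$$
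*has a smooth, even, convex solution $\sigma(r)$ with $\sigma(0)=1$, $\sigma>|r|$, $|\sigma'|<1$, and*
$$\sigma(r)=r+c_+r^{-\mu}+o(r^{-\mu})\quad(r\to\infty),\qquad c_+>0,\quad 0<\mu<\tfrac12 .\tag{4}$$

The hypotheses of [MY1, Lemma 2.1] are preserved under averaging, so the symmetry under $S$ can always be arranged by passing to $\frac12(F+F\circ S)$.

Let $\Gamma=\{|y|=\sigma(|x|)\}$, with unit normal $\nu$ pointing into $\{|y|>\sigma(|x|)\}$. Equation (3) says that $\Gamma$ is $F$-minimal: $\operatorname{div}_\Gamma DF(\nu)=0$.

**Theorem A.** *There is $\alpha\in(0,\frac12]$ such that, for all small $\varepsilon>0$, equation (1) has a stable invariant solution*
$$u_\varepsilon\in C^{1,\alpha}_{\rm loc}(\mathbb R^4)\cap W^{2,2}_{\rm loc}(\mathbb R^4),\qquad -1<u_\varepsilon<1 .$$
*It is smooth on $\{Du_\varepsilon\neq0\}$ and is not one-dimensional. Its zero set is $\{Y+f_\varepsilon(Y)DF(\nu(Y)):Y\in\Gamma\}$, where $\|f_\varepsilon\|_{C^{2,\alpha'}(\Gamma)}\to0$ as $\varepsilon\to0$ for every $\alpha'<\frac12$.*

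**Theorem B.** *There is an anisotropy $F_5$ on $\mathbb R^5$, extending $F$, such that for every $\varepsilon>0$ equation (1) for $F_5$ has a smooth solution $U_\varepsilon:\mathbb R^5\to(-1,1)$ with $\partial_5U_\varepsilon>0$ that is not one-dimensional.*

### Previous results

These are Theorems 1.1 and 1.2 of Lu, Wang, Wei and Wu [LWWW], where the convergence is stated on compact subsets of $\Gamma$. I know of no other proof. In the opposite direction, Chen, Lan and Liu [CLL] show that monotone solutions in $\mathbb R^4$ with limits $\pm1$ are one-dimensional. The isotropic analogues of Theorems A and B are due to Pacard and Wei [PW] in $\mathbb R^8$ and to del Pino, Kowalczyk and Wei [dPKW] in $\mathbb R^9$.

The proof in [LWWW] adapts the infinite-dimensional reduction of [PW]. It needs weighted Fredholm theory for the Jacobi operator, a constrained variational problem for the correction, blow-up arguments for pointwise bounds, and a contraction argument. Estimates on the dependence on parameters then give an ordered family of exact solutions. That family yields stability and, following [LWW], a global minimizer in $\mathbb R^4$. The minimizer is lifted to $\mathbb R^5$ by the method of Jerison and Monneau [JM].

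### What is new

The proof below uses only the Mooney–Yang leaf and textbook elliptic estimates. It has two new ingredients.

1. **Explicit global barriers** (Proposition 4). They are verified by a pointwise computation and need only three quadratures. They replace the whole reduction and the ordered family. They are also so close together that $C^{2,\alpha'}$ convergence follows by interpolation, uniformly on all of $\Gamma$.
2. **A lifting that needs only a subsolution** (Section 6). It uses neither Theorem A nor a four-dimensional global minimizer. The continuity argument takes place on a bounded cylinder, where the solution is unique and an odd symmetry keeps it centered.

Several ideas are borrowed. Barriers made from a corrected profile and the anisotropic distance are classical for the parabolic equation [BP, AGHMS]. Perturbing a leaf so that its mean curvature has a sign is used in [MY2]. The sliding method is from [BN], and the profile of the distance to the cone is used as a comparison function in [CT]. Deforming the boundary data and applying the intermediate value theorem is the idea of [JM]. The short arguments for symmetry and for the critical set in Section 5 also appear in [LWWW].

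## 2. Standard facts

By scaling we work with $\varepsilon=1$. Put
$$\mathcal P(u)=\Delta_Fu-W'(u),\qquad E(u)=\int H(Du)+W(u).$$
The heteroclinic $q(s)=\tanh(s/\sqrt2)$ satisfies
$$q''=W'(q)=-\sqrt2\,qq',\qquad W''(q)=2-3\sqrt2\,q',\qquad q'\asymp 1-|q|\asymp e^{-\sqrt2|s|}.\tag{5}$$
Here $\asymp$ means that the ratio lies between two positive constants.

The following holds for any anisotropy. With the convention $D^2H(0)=I$, we have $\Lambda^{-1}I\le D^2H\le\Lambda I$ for some $\Lambda$. So $a$ is Lipschitz and strongly monotone, and $\Delta_Fu=D^2H(Du):D^2u$ almost everywhere for smooth $u$. For bounded $u,v\in H^1_{\rm loc}$,
$$\mathcal P(v)-\mathcal P(u)=\operatorname{div}\big(\mathbf A\,D(v-u)\big)-\mathbf c\,(v-u),$$
where $\mathbf A=\int_0^1D^2H(Du+tD(v-u))\,dt$ is uniformly elliptic and $\mathbf c$ is bounded. The linear theory [GT, Theorems 8.18, 8.20, 8.24, 8.29] therefore gives three facts.

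* **(E1)** If $u\le v$ are continuous and $\mathcal P(u)\ge0\ge\mathcal P(v)$ in a domain, then $u<v$ or $u\equiv v$. If both are solutions, $v-u$ satisfies Harnack's inequality.
* **(E2)** Bounded solutions satisfy interior $C^{1,\alpha}$ and $W^{2,2}$ estimates, for some $\alpha\in(0,\frac12]$. To see this, take for $v$ a translate of $u$, and apply the Hölder and Caccioppoli estimates to difference quotients. By Schauder theory, solutions are smooth where $Du\ne0$, with uniform interior $C^k$ bounds where $|Du|\ge c>0$.
* **(E3)** On a ball or a cylinder, bounded $H^1$ solutions with Lipschitz boundary values satisfy local Hölder estimates up to the boundary. Here one takes $v=0$.

## 3. Geometry of the leaf

For $\lambda\ge1$ put
$$\Sigma=\lambda\Gamma,\qquad \rho(X)=(\lambda^2+|X|^2)^{1/2}.$$
Constants $c,C>0$ never depend on $\lambda$. Let $d=d_\lambda$ be the signed distance to $\Sigma$ in the norm dual to $F$, positive on the side into which $\nu$ points.

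On $\Sigma$ let $N=DF(\nu)$. Since $D^2F(\nu)\nu=0$, the differential $K$ of $N$ maps each tangent space to itself. Minimality says that $\operatorname{tr}K=0$. Put
$$V_2=\operatorname{tr}K^2,\qquad V_3=\operatorname{tr}K^3 .$$

**Lemma 1.** *For some $c_0>0$, the map $(Y,t)\mapsto X=Y+tN(Y)$ is a diffeomorphism of $\{Y\in\Sigma,\ |t|<c_0\rho(Y)\}$ onto a tube containing $\{|d|\le c\rho\}$. Write $Y=\pi(X)$. In the tube,*
$$d=t,\qquad Dd=\frac{\nu(Y)}{F(\nu(Y))},\qquad |D^jd|+|D^j\pi|\le C_j\rho^{1-j}\quad(j\ge1),$$
*and*
$$\Delta_Fd=-V_2(Y)\,d+V_3(Y)\,d^2+O(|d|^3\rho^{-4}).\tag{6}$$

*Proof.* By scaling, take $\lambda=1$. Equation (3) and induction give $|\sigma^{(j)}(r)|\le C_j(1+r)^{1-j}$ for $r\ge0$. So for each $Y_0\in\Gamma$, the set $\Gamma\cap B_{c\rho(Y_0)}(Y_0)$, rescaled by $1/\rho(Y_0)$, is a single graph with uniformly bounded derivatives. Also $N\cdot\nu=F(\nu)\ge c$. The inverse function theorem shows that the map is a diffeomorphism on a neighborhood of $(Y_0,0)$ of size $c\rho(Y_0)$, with the stated bounds for $t$ and $\pi$.

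The unit ball of the dual norm has outer normal $\nu$ at the point $DF(\nu)$. Hence, if $Y'$ is a nearest point of $\Gamma$ to $X$, then $X=Y'+d(X)N(Y')$. In particular the tube contains $\{|d|\le c\rho\}$. If also $X=Y+tN(Y)$ with $|t|<c_0\rho(Y)$, then $|d(X)|\le|t|$ and $|Y'-Y|\le C|t|$. For small $c_0$, local injectivity gives $(Y',d(X))=(Y,t)$. So the map is injective and $d=t$.

The differential of the map sends $(\dot Y,\dot t)$ to $(I+tK)\dot Y+\dot tN$. Taking the scalar product with $\nu$ gives $Dd=\nu/F(\nu)$. Hence $a(Dd)=N\circ\pi$, whose divergence is $\operatorname{tr}\big(K(I+tK)^{-1}\big)$. Expanding in $t$ gives (6). ∎

We extend every function $h$ on $\Sigma$ to the tube as $h\circ\pi$, and likewise $N$. Then $|D^jV_i|\le C_j\rho^{-i-j}$. Put
$$A=D^2H(Dd)=N\otimes N+D^2F(Dd),\qquad Lk=\operatorname{div}(A\,Dk).$$
By homogeneity, and since extended functions $h$ are constant in the direction $N$,
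$$A\,Dd=N,\qquad N\cdot Dd=1,\qquad N\cdot Dh=0,\qquad Ld=\Delta_Fd.\tag{7}$$
The Jacobi operator of $\Sigma$ is $Jh=(Lh)|_\Sigma+V_2h$.

**Lemma 2.** *Let $\lambda=1$, and let $f$ be a smooth invariant function on $\Gamma$ with $|D^jf|\le C_j\rho^{-5/2-j}$ for all $j\ge0$. Then $J\psi=-f$ has a smooth invariant solution with $|D^j\psi|\le C_j'\rho^{-1/2-j}$. For $f=\rho^{-5/2}$, this solution satisfies $\psi\ge c\rho^{-1/2}$.*

*Proof.* Regard invariant functions on $\Gamma$ as functions of $r=|x|$. We first show that
$$Lh=m_0^{-1}(m_1h')'\ \text{ on }\Gamma,\qquad m_0=r\sigma\,\phi(\sigma'),\quad m_1=m_0\,\phi(\sigma')\phi''(\sigma').$$
By (7), $A\,Dh$ is tangent to the level sets of $d$. The divergence theorem and the coarea formula therefore give, for compactly supported invariant $k$,
$$\int_\Gamma k\,Lh\;F(\nu)\,d\mathcal H^3=-\int_\Gamma D^2F(Dd)Dh\cdot Dk\;F(\nu)\,d\mathcal H^3 .$$
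In the variable $r$, the measure $F(\nu)\,d\mathcal H^3$ is a constant multiple of $m_0\,dr$. The vector $Dh-h'(r)(x/r,0)$ is normal to $\Gamma$, so it lies in the kernel of $D^2F(Dd)$. Thus $D^2F(Dd)Dh\cdot Dk=\phi(\sigma')\phi''(\sigma')h'k'$, which proves the formula.

Next consider the dilation field
$$\zeta=X\cdot Dd-d=\frac{Y\cdot\nu}{F(\nu)}=\frac{\sigma-r\sigma'}{\phi(\sigma')}.$$
We have $A\,D\zeta=A\,(D^2d)X=(X\cdot D)\,a(Dd)$, so $L\zeta=X\cdot D(\Delta_Fd)+\Delta_Fd$. By (6), this equals $-V_2\zeta$ on $\Gamma$. Thus $J\zeta=0$.

Write $\sigma-r\sigma'=(\sigma-r)+r(1-\sigma')$. Convexity gives $0\le\frac r2(1-\sigma'(r))\le\sigma(\frac r2)-\frac r2$. So $\zeta\asymp\rho^{-\mu}$ by (4).

Since $J(\zeta w)=(m_0\zeta)^{-1}(m_1\zeta^2w')'$, a solution of $J\psi=-f$ is
$$\psi(r)=\zeta(r)\int_r^\infty\frac{1}{m_1(t)\zeta(t)^2}\left(\int_0^tm_0\zeta f\,d\tau\right)dt .$$
Here $m_0\asymp m_1\asymp r\rho$. For $f=\rho^{-5/2}$ and $t\ge1$, the inner integral is $\asymp t^{1/2-\mu}$ and the outer integrand is $\asymp t^{\mu-3/2}$. Since $\mu<\frac12$, the integral converges and $\psi\asymp\rho^{-1/2}$. For general $f$, the same computation gives $|\psi|\le C\rho^{-1/2}$.

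The functions $m_0/r$ and $m_1/r$ are smooth, even and positive. So $\psi$ is smooth and even in $r$, and hence smooth on $\Gamma$. The derivative bounds follow from interior estimates for the equation on the intervals $[r/2,2r]$, rescaled to unit size. ∎

## 4. The barriers

Let $c_*=\int s^2q'^2\big/\int q'^2$. Define $g_2,g_3$ by $g_i(0)=0$ and
$$g_2'(s)=\frac1{q'(s)^2}\int_{-\infty}^s\tau\,q'(\tau)^2\,d\tau,\qquad g_3'(s)=\frac1{q'(s)^2}\int_{-\infty}^s(c_*-\tau^2)\,q'(\tau)^2\,d\tau .$$
Both integrands have integral zero over $\mathbb R$. So, by (5), $g_i,g_i',g_i''$ grow at most polynomially, and
$$g_2''-2\sqrt2\,qg_2'=s,\qquad g_3''-2\sqrt2\,qg_3'=c_*-s^2.\tag{8}$$

Let $\psi_0$ and $\psi_1$ be given by Lemma 2 for $f=c_*V_3$ and $f=\rho^{-5/2}$. On $\Sigma$ put
$$h_0(Y)=\lambda^{-1}\psi_0(Y/\lambda),\qquad h_1(Y)=\lambda^{-1/2}\psi_1(Y/\lambda).$$
By scaling,
$$Jh_0=-c_*V_3,\qquad Jh_1=-\rho^{-5/2},\qquad h_1\ge c\rho^{-1/2},\qquad \lambda^{1/2}|D^jh_0|+|D^jh_1|\le C_j\rho^{-1/2-j}.\tag{9}$$

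Let $\lambda$ be large and let $\delta\in[\lambda^{-1},1]$. We will take $\delta=\lambda^{-1}$ for Theorem A and $\delta=1$ for Theorem B. All estimates are uniform in $\delta$ and $X$, and $o(\cdot)$ refers to $\lambda\to\infty$. We write $\widetilde O(\xi)$ for a quantity bounded by $C\xi(\log\rho)^C$. We will often use
$$\rho^{-1}\le\lambda^{-1}\le\delta .$$

The layer $\{|d|\le4\log\rho\}$ lies in the tube. On it define the phases
$$s^\pm=d+h_0\pm\delta h_1,\qquad \Theta^\pm=s^\pm+V_2\,g_2(s^\pm)+V_3\,g_3(s^\pm).$$
The terms with $g_2$, $g_3$ and $h_0$ cancel the curvature terms in (6). The term $\pm\delta h_1$ gives the residual a sign.

**Lemma 3.** *For large $\lambda$, in the layer,*
$$\pm\mathcal P\big(q(\Theta^\pm)\big)\le-\tfrac12\,\delta\rho^{-5/2}\,q'(\Theta^\pm).$$

*Proof.* Drop the superscripts. By (5) and homogeneity,
$$\mathcal P(q(\Theta))=q'(\Theta)\,\mathcal R,\qquad \mathcal R=\Delta_F\Theta-\sqrt2\,q(\Theta)\big(F(D\Theta)^2-1\big).$$
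Write $h=h_0\pm\delta h_1$, so that $s=d+h$, and put $k=\Theta-d=h+\sum_iV_ig_i(s)$. By (9),
$$|D^jh|\le C_j\delta^{1/2}\rho^{-1/2-j}.$$
The functions $V_ig_i(s)$ and their first two derivatives are $\widetilde O(\rho^{-2})$. Hence $|Dk|+|D^2k|=\widetilde O(\delta^{1/2}\rho^{-3/2})$. Since $|Dd|\asymp1$, Taylor expansion at $Dd$ gives
$$\Delta_F\Theta=\Delta_Fd+Lk+\widetilde O(\delta\rho^{-3}),\qquad F(D\Theta)^2-1=2N\cdot Dk+\widetilde O(\delta\rho^{-3}).$$

By (7), $N\cdot Dk=\sum_iV_ig_i'(s)$. Also by (7), together with (6),
$$A\,Ds\cdot Ds=1+A\,Dh\cdot Dh,\qquad A\,Ds\cdot DV_i=A\,Dh\cdot DV_i,\qquad Ls=\Delta_Fd+Lh=\widetilde O(\rho^{-2}).$$
Therefore
$$L\big(V_ig_i(s)\big)=V_ig_i''\,A\,Ds\cdot Ds+V_ig_i'\,Ls+2g_i'\,A\,Ds\cdot DV_i+g_i\,LV_i=V_ig_i''(s)+\widetilde O(\rho^{-4}).$$
Moreover $q(\Theta)=q(s)+\widetilde O(\rho^{-2})$. Using (6) and (8), we obtain
$$\begin{aligned}
\mathcal R&=-V_2d+V_3d^2+Lh+V_2s+V_3(c_*-s^2)+\widetilde O(\delta\rho^{-3})\\
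&=Lh+V_2h+c_*V_3+V_3(d^2-s^2)+\widetilde O(\delta\rho^{-3}).
\end{aligned}$$

Let $Y=\pi(X)$. Both $V_3(d^2-s^2)$ and $Lh(X)-Lh(Y)$ are $\widetilde O(\delta^{1/2}\rho^{-7/2})$, and hence $\widetilde O(\delta\rho^{-3})$. By (9),
$$\mathcal R=(Jh+c_*V_3)(Y)+\widetilde O(\delta\rho^{-3})=\mp\,\delta\rho(Y)^{-5/2}+\widetilde O(\delta\rho^{-3}).$$
Since $\rho(Y)/\rho(X)=1+o(1)$, the lemma follows. ∎

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. Put $\chi=\chi_0(d/\log\rho)$, and define on $\mathbb R^4$
$$v^\pm=\chi\,q(\Theta^\pm)+(1-\chi)\operatorname{sgn}d,\qquad \eta=\delta\rho^{-11/4},\qquad u^\pm=v^\pm\pm\eta .$$
These functions are smooth, bounded and invariant, and they depend continuously on $(\lambda,X)$. Also $|v^\pm|\le1$.

**Proposition 4.** *There is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $\lambda^{-1}\le\delta\le1$:*

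* (a) $\mathcal P(u^+)<0<\mathcal P(u^-)$ *almost everywhere in* $\mathbb R^4$.
* (b) $u^-<v^-\le v^+<u^+$.
* (c) $u^\pm=q(d)+o(1)$ *on* $\mathbb R^4$, *and* $|u^\pm-q(d+h_0)|\le C\delta\lambda^{-1/2}$ *on* $\{|d|\le4\}$.
* (d) *If $\delta=1$, then $u^-<q(d)$ on $\mathbb R^4$.*

*Proof.* Note that $|D\eta|+|D^2\eta|=o(\eta)$. Also $\rho^{-4}=o(\eta)$, because $\eta\ge\rho^{-15/4}$. In the layer, $\Theta^\pm=d+o(1)$, $|D\Theta^\pm|\asymp1$ and $|D^2\Theta^\pm|\le C$.

(a) Suppose first that $|d|\ge3\log\rho$. Since $3\sqrt2>4$, the function $v^\pm-\operatorname{sgn}d$ and its first two derivatives are $O(\rho^{-4})$. Thus $|\Delta_Fu^\pm|\le C|D^2u^\pm|=o(\eta)$, while $W'(u^\pm)=\pm2\eta+o(\eta)$. This gives the required signs.

Now suppose that $|d|<3\log\rho$. Then $v^\pm=q(\Theta^\pm)$, so $|Dv^\pm|\asymp q'(\Theta^\pm)$ and $|D^2v^\pm|\le C|Dv^\pm|$. For $p\ne0$ and every $\xi$,
$$|D^2H(p+\xi)-D^2H(p)|\le C|\xi|/|p| .$$
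This follows from homogeneity if $|\xi|\le|p|/2$, and from the boundedness of $D^2H$ otherwise. Hence
$$|\Delta_Fu^\pm-\Delta_Fv^\pm|\le C\frac{|D\eta|}{|Dv^\pm|}|D^2v^\pm|+C|D^2\eta|=o(\eta).$$
By Lemma 3 and (5), for large $\lambda$,
$$\begin{aligned}\pm\mathcal P(u^\pm)&=\pm\mathcal P(v^\pm)-W''(v^\pm)\eta+o(\eta)\\
&\le-q'(\Theta^\pm)\Big(\tfrac12\delta\rho^{-5/2}-3\sqrt2\,\eta\Big)-2\eta+o(\eta)<0 .\end{aligned}$$

(b) We have $s^-<s^+$. On $[s^-,s^+]$, the map $s\mapsto s+\sum_iV_ig_i(s)$ has derivative $1+o(1)$. So $\Theta^-<\Theta^+$.

(c) The first claim follows from $\Theta^\pm=d+o(1)$ and (5). For $|d|\le4$ we have $\chi=1$ and
$$|\Theta^\pm-d-h_0|+\eta\le\delta h_1+C\rho^{-2}\le C\delta\lambda^{-1/2}.$$

(d) If $\delta=1$, then $\Theta^--d=h_0-h_1+\widetilde O(\rho^{-2})<0$ by (9). So $v^-\le q(d)+C\rho^{-4}<q(d)+\eta$. ∎

## 5. Proof of Theorem A

Take $\lambda=1/\varepsilon$ and $\delta=1/\lambda$.

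**Existence and symmetry.** Let $\widetilde W(X,\cdot)$ be the $C^1$ function that equals $W$ on $[u^-(X),u^+(X)]$ and is affine on each of the two remaining half-lines. It is uniformly Lipschitz. So the functional $\int_{B_R}H(Dw)+\widetilde W(X,w)$ has a minimizer in $v^-+H^1_0(B_R)$.

Let $w$ be any minimizer. It satisfies $\Delta_Fw=\partial_w\widetilde W(X,w)$. On $\{w>u^+\}$, the right side equals $W'(u^+)\ge\Delta_Fu^+$. Testing with $(w-u^+)_+$ gives
$$\int_{\{w>u^+\}}\big(a(Dw)-a(Du^+)\big)\cdot(Dw-Du^+)\le0,$$
so $w\le u^+$. Likewise $w\ge u^-$. Thus $\mathcal P(w)=0$, and $w$ minimizes $E$ among functions between $u^-$ and $u^+$ with the same boundary values. Testing with $(w-1)_+$ and $(-1-w)_+$ gives $|w|\le1$.

For $T\in O(2)\times O(2)$, the function $w\circ T$ is also a minimizer. So are $\max(w,w\circ T)$ and $\min(w,w\circ T)$, because their energies add up to twice the minimum. These two ordered solutions agree at the origin, so they coincide by (E1). Hence $w$ is invariant.

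By (E2), a sequence of minimizers $w_R$ with $R\to\infty$ converges in $C^1_{\rm loc}$ to an entire invariant solution $u$. It has the regularity stated in the theorem, and $u^-\le u\le u^+$. The barriers are not solutions, and $u$ changes sign by Proposition 4(c). So (E1) gives
$$u^-<u<u^+,\qquad -1<u<1 .$$
The group $O(2)\times O(2)$ preserves no line, so a nonconstant invariant function is not one-dimensional.

**The zero set.** By Proposition 4(c), $u\ne0$ where $|d|\ge1$. Moreover, on $\{|d|\le4\}$,
$$e:=q^{-1}(u)-d-h_0=O(\lambda^{-3/2}).$$
By (E2), $e$ is uniformly bounded in $C^{1,\alpha}$. Interpolation on balls of a fixed size gives $De=o(1)$ on $\{|d|\le3\}$, so $|Du|\ge c$ there. By (E2) again, $e$ is uniformly bounded in every $C^k$ on $\{|d|\le2\}$. The inequality $\|e\|_{C^3}\le C_k\|e\|_{C^0}^{1-3/k}\|e\|_{C^k}^{3/k}$, with $k$ large, now gives
$$\|e\|_{C^3(\{|d|\le1\})}\le C_\beta\lambda^{-1-\beta}\qquad\text{for every }\beta\in(0,\tfrac12) .$$

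For $|t|\le1$, the point $Y+tN(Y)$ is a zero of $u$ exactly when
$$t+h_0(Y)+e\big(Y+tN(Y)\big)=0 .$$
The left side changes sign on $[-1,1]$ and has $t$-derivative $1+o(1)$. So there is exactly one root $t=f(Y)$, and implicit differentiation bounds $f$ uniformly in $C^3(\Sigma)$. The identity $f+h_0=-e(Y+fN)$ and the chain rule then give
$$\|f+h_0\|_{C^3(\Sigma)}\le C_\beta\lambda^{-1-\beta}.$$

The function $u_\varepsilon(X)=u(X/\varepsilon)$ solves (1). Its zero set is the graph over $\Gamma$, in the direction $DF(\nu)$, of $f_\varepsilon(Y)=\varepsilon f(Y/\varepsilon)$. The last estimate becomes
$$|\nabla^j(f_\varepsilon+\varepsilon^2\psi_0)|\le C_\beta\,\varepsilon^{2+\beta-j}\quad\text{on }\Gamma,\qquad 0\le j\le3 .$$
Given $\alpha'<\frac12$, choose $\beta\in(\alpha',\frac12)$. Interpolating between $j=2$ and $j=3$ gives $\|f_\varepsilon\|_{C^{2,\alpha'}(\Gamma)}\le C\varepsilon^{\beta-\alpha'}\to0$.

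**Stability.** The field $a(Du)\in W^{1,2}_{\rm loc}$ vanishes on $\{Du=0\}$, so its derivatives vanish almost everywhere on that set. By the equation, $W'(u)=0$, and hence $u=0$, almost everywhere on $\{Du=0\}$. But $Du\ne0$ on $\{u=0\}$. So $\{Du=0\}$ has measure zero.

Let $\varphi\in C_c^1$. Since $u^-<u<u^+$, the function $w_R+t\varphi$ lies between the barriers for small $|t|$ and large $R$. Passing to the limit gives $E(u+t\varphi)\ge E(u)$, with the energy taken on a ball containing the support of $\varphi$. Since $a$ is Lipschitz and $Du\neq0$ almost everywhere, dominated convergence shows that $t\mapsto E(u+t\varphi)$ is twice differentiable at $0$. Its second derivative there is the integral in (2) with $\varepsilon=1$, which is therefore nonnegative. Stability is preserved by scaling. ∎

## 6. Proof of Theorem B

### The anisotropy

An extension of $F$ is constructed in [MY2]. For our purpose a regularized maximum suffices.

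**Lemma 5.** *There is an anisotropy $F_5(p,\tau)$ on $\mathbb R^4\times\mathbb R$ with $F_5(p,0)=F(p)$ and $F_5(0,\tau)=|\tau|$. It is even in $\tau$ and has all the orthogonal symmetries of $F$ in $p$.*

*Proof.* Choose $\kappa>0$ with $H(p)\ge2\kappa|p|^2$, and put
$$G_1=H(p)+\tfrac18\tau^2,\qquad G_2=\kappa|p|^2+\tfrac12\tau^2 .$$
Let $\omega$ be a smooth probability density with mean $1$, supported in $(\frac12,\frac32)$. Define
$$H_5=\int\max\{G_1,\theta G_2\}\,\omega(\theta)\,d\theta .$$
This function is two-homogeneous and uniformly convex, and it has the required symmetries. It equals $G_2$ times a smooth function of $G_1/G_2$, so it is smooth where $p\ne0$. Away from the origin, it equals $G_2$ near $\{p=0\}$ and $G_1$ near $\{\tau=0\}$. Take $F_5=\sqrt{2H_5}$. ∎

### A consequence of the subsolution

Let $d_0$ be the signed distance, in the dual norm, to the cone $\{|x|=|y|\}$, positive where $|y|>|x|$. Put $b=q(d_0)$. Then $b$ is Lipschitz and invariant, $|b|<1$, and $b\circ S=-b$.

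**Lemma 6.** *There is a point $X_*\in\mathbb R^4$ with the following property. If $R>|X_*|$ and $v\in C(\overline{B_R})$ solves $\mathcal P(v)=0$ in $B_R\subset\mathbb R^4$, with $|v|\le1$ and $v=b$ on $\partial B_R$, then $v(X_*)>\frac12$.*

*Proof.* For $\lambda\ge\lambda_0$, let $u^-_\lambda$ be the subsolution with $\delta=1$. By Proposition 4(c), after enlarging $\lambda_0$, there is a point $X_*$ with $u^-_{\lambda_0}(X_*)>\frac12$.

Since $\{d_\lambda>0\}\subset\{|y|>|x|\}$, we have $d_\lambda\le d_0$. So $u^-_\lambda<b$ by Proposition 4(d).

Consider the set of $\lambda\ge\lambda_0$ for which $u^-_\lambda<v$ on $\overline{B_R}$. It contains all large $\lambda$, since then $u_\lambda^-=-1-\eta$ on $\overline{B_R}$. It is relatively open by continuity. It is closed by (E1), because the inequality is always strict on $\partial B_R$. So it contains $\lambda_0$. ∎

### Solutions on cylinders

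Write points of $\mathbb R^5$ as $(X,z)$. From now on, "solution" refers to $\Delta_{F_5}U=W'(U)$.

For $M>1$, choose $\kappa_M>0$ with $\int_0^1(2W+\kappa_M)^{-1/2}=M$, and solve
$$q_M'=\sqrt{2W(q_M)+\kappa_M},\qquad q_M(0)=0 .$$
Then $q_M(z)$ is an odd, strictly increasing solution with $q_M(\pm M)=\pm1$. As $M\to\infty$, we have $\kappa_M\to0$, and so $q_M(1)\to q(1)$.

On the cylinder $Z=B_R\times(-M,M)$ consider the boundary data
$$\gamma_t(X,z)=(1-t)\,q_M(z)+t\left[\frac zM+\Big(1-\frac{|z|}M\Big)b(X)\right],\qquad 0\le t\le1 .$$
Each $\gamma_t$ is Lipschitz, is strictly increasing in $z$, and equals $\pm1$ at $z=\pm M$.

**Lemma 7.** *There is exactly one solution $U_t\in C(\overline Z)$ with $|U_t|\le1$ and $U_t=\gamma_t$ on $\partial Z$. It is nondecreasing in $z$ and even in $X$, and $U_t(0,0)=0$. The map $t\mapsto U_t\in C(\overline Z)$ is continuous.*

*Proof.* Minimize the energy with boundary values $\gamma_t$. Truncation at $\pm1$ does not increase the energy, so there is a minimizer with values in $[-1,1]$. It is continuous on $\overline Z$ by (E3).

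Let $U$ and $\widehat U$ be two solutions as in the statement, possibly equal. By (E1) and the boundary condition, both take values in $(-1,1)$ where $|z|<M$. We claim that for $0<\tau<2M$,
$$\widehat U(X,z+\tau)>U(X,z)\qquad\text{on }\overline{B_R}\times[-M,M-\tau].$$
This always holds on the boundary of that cylinder. On the side it follows from the monotonicity of $\gamma_t$. On the top the left member is $1$, and on the bottom the right member is $-1$.

By continuity, the set of $\tau$ for which the claim holds is open and contains all $\tau$ near $2M$. By (E1), it is closed in $(0,2M)$. This proves the claim.

Taking $\widehat U=U$ gives monotonicity. Letting $\tau\to0$ and exchanging $U$ and $\widehat U$ gives uniqueness. The equation and the data are preserved by $U\mapsto U(-X,z)$ and by $U\mapsto-U(SX,-z)$. So $U_t$ has both symmetries, and in particular $U_t(0,0)=0$. Continuity in $t$ follows from uniqueness and the compactness given by (E2) and (E3). ∎

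### Choice of the boundary data

We measure the deviation from $q(z)$ at two points:
$$\mathcal D(U)=\max\big\{|U(X_*,0)|,\ |U(0,1)-q(1)|\big\}.$$
Fix $R>|X_*|$. For $t=0$ we have $U_0=q_M(z)$, so $\mathcal D(U_0)\to0$ as $M\to\infty$.

For $t=1$, the data $\gamma_1$ are uniformly Lipschitz and converge locally uniformly to $b(X)$ as $M\to\infty$. By (E2) and (E3), along a sequence $M\to\infty$ the solutions $U_1$ converge locally uniformly on $\overline{B_R}\times\mathbb R$. The limit $U_\infty$ is a solution, is nondecreasing in $z$, and equals $b$ on $\partial B_R\times\mathbb R$.

By the same compactness, $v(X)=\lim_{z\to-\infty}U_\infty(X,z)$ is a solution independent of $z$. It is continuous on $\overline{B_R}$ and equals $b$ on $\partial B_R$. Since $F_5(p,0)=F(p)$, it solves the four-dimensional equation. Lemma 6 gives
$$U_\infty(X_*,0)\ge v(X_*)>\tfrac12 .$$

We can therefore fix $M\ge R$ with $\mathcal D(U_0)<\frac12<\mathcal D(U_1)$. By Lemma 7, some $t$ gives $\mathcal D(U_t)=\frac12$. Call this solution $U^R$.

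### The entire solution

By (E2), along a sequence $R\to\infty$ the functions $U^R$ converge in $C^1_{\rm loc}(\mathbb R^5)$ to an entire solution $U$. It is even in $X$ and satisfies
$$|U|\le1,\qquad\partial_zU\ge0,\qquad U(0,0)=0,\qquad\mathcal D(U)=\tfrac12 .$$
By (E1), $|U|<1$. Since $q(1)=\tanh(1/\sqrt2)>0.6$,
$$U(0,1)\ge q(1)-\tfrac12>0=U(0,0).$$
So $\partial_zU\not\equiv0$.

By (E1), the nonnegative quotients $\big(U(X,z+\tau)-U(X,z)\big)/\tau$ satisfy Harnack's inequality on each ball, with a constant independent of $\tau>0$. So does their locally uniform limit $\partial_zU$. Hence $\partial_zU>0$ everywhere, and $U$ is smooth by (E2).

Suppose that $U$ were one-dimensional. By evenness in $X$, the nonzero vector $DU(0,0)$ is vertical, so $U=U(z)$. Then $U$ is a bounded increasing solution of $U''=W'(U)$ with $U(0)=0$. Its limits at $\pm\infty$ are nonzero roots of $W'$, hence $\pm1$. The first integral gives $U'=\sqrt{2W(U)}$, so $U=q(z)$. Then $\mathcal D(U)=0$, a contradiction.

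The function $U_\varepsilon=U(\cdot/\varepsilon)$ proves Theorem B. ∎

**Remark (higher dimensions).** The proof of Lemma 5 works in every dimension and can be iterated. Both solutions therefore extend to all higher dimensions by adding variables on which they do not depend. Stability is preserved, because evenness in $\tau$ makes the Hessian of the extended $H$ block diagonal on $\{\tau=0\}$.

## References

[AGHMS] M. Alfaro, H. Garcke, D. Hilhorst, H. Matano, R. Schätzle, *Motion by anisotropic mean curvature as sharp interface limit of an inhomogeneous and anisotropic Allen–Cahn equation*, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010); arXiv:0906.1331.

[BP] G. Bellettini, M. Paolini, *Anisotropic motion by mean curvature in the context of Finsler geometry*, Hokkaido Math. J. 25 (1996).

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

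[CT] X. Cabré, J. Terra, *Saddle-shaped solutions of bistable diffusion equations in all of $\mathbb R^{2m}$*, J. Eur. Math. Soc. 11 (2009).

[CLL] L. Chen, J. Lan, H. Liu, *The anisotropic De Giorgi conjecture in $\mathbb R^4$*, arXiv:2611.13745.

[dPKW] M. del Pino, M. Kowalczyk, J. Wei, *On De Giorgi's conjecture in dimension $N\ge9$*, Ann. of Math. 174 (2011).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JM] D. Jerison, R. Monneau, *Towards a counter-example to a conjecture of De Giorgi in high dimensions*, Ann. Mat. Pura Appl. 183 (2004).

[LWW] Y. Liu, K. Wang, J. Wei, *Global minimizers of the Allen–Cahn equation in dimension $n\ge8$*, J. Math. Pures Appl. 108 (2017); arXiv:1606.05315.

[LWWW] H. Lu, S. Wang, J. Wei, Y. Wu, *Entire monotone solutions of the anisotropic Allen–Cahn equation in dimension 5*, arXiv:2608.30904.

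[MY1] C. Mooney, Y. Yang, *A proof by foliation that Lawson's cones are $A_\Phi$-minimizing*, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2102.07903.

[MY2] C. Mooney, Y. Yang, *The anisotropic Bernstein problem*, Invent. Math. 235 (2024); arXiv:2209.15551.

[PW] F. Pacard, J. Wei, *Stable solutions of the Allen–Cahn equation in dimension 8 and minimal cones*, J. Funct. Anal. 264 (2013); arXiv:1102.3446.
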